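# Morrey inequalities for first-order systems: Lipschitz domains and sharp algebraic criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duse and Rosén proved a Morrey inequality for pairs $(A,B)$ of constant coefficient first-order operators. They assume a $C^2$ boundary, nonnegative Laplace coefficients and a positive Levi form. For elliptic complexes we show that all three hypotheses can be removed exactly when $A$ has constant rank over $\mathbb C$. The Morrey inequality and $H^{1/2}$ regularity then hold on every bounded Lipschitz domain. For general elliptic pairs we weaken both positivity hypotheses. On convex domains, for the elliptic pairs of Duse and Rosén with $B$ of constant rank, we obtain an explicit necessary and sufficient condition.

## 1. Setting and results

Let $n\ge2$ and let $E,F,G$ be finite-dimensional Hermitian spaces; real spaces are complexified. Put
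$$A=\sum_j A_j\partial_j,\qquad B=\sum_j B_j\partial_j,\qquad D=(A,B),$$
with constant $A_j:F\to G$ and $B_j:F\to E$. Symbols are written $A(\zeta)=\sum A_j\zeta_j$.

The pair is *elliptic* if $D(\xi)$ is injective for real $\xi\ne0$. It is an *elliptic complex* if $\ker A(\xi)=\operatorname{im}B(\xi)^*$ for real $\xi\neq0$. In that case the ranks of $A(\xi)$ and $B(\xi)$ add up to $\dim F$, so by semicontinuity both are constant on $\mathbb R^n\setminus\{0\}$.

Let $\Omega$ be a Lipschitz domain with outer normal $\nu$, surface measure $\sigma$ and boundary distance $\delta$. We write $\|\cdot\|$ for $L^2$ norms, $\|\cdot\|_\partial$ for the norm of $L^2(\partial\Omega)$, and $\tilde u$ for extension by zero. The natural boundary condition has a classical and a weak form:
$$C^1_B=\{u\in C^1(\overline\Omega;F):B(\nu)u=0\text{ on }\partial\Omega\},$$
$$\mathcal X(\Omega)=\{u\in L^2(\Omega;F):Au\in L^2(\Omega),\ B\tilde u\in L^2(\mathbb R^n)\}.$$
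We say that $u$ has the *boundary value* $u_*\in L^2(\partial\Omega)$ if
$$D\tilde u=\widetilde{Du}-D(\nu)u_*\,\sigma. \tag{1}$$
For elliptic $D$ this determines $u_*$, and $u_*=u|_{\partial\Omega}$ if $u\in C^1(\overline\Omega)$. We study the inequalities
$$\|u\|_{H^1}^2\lesssim\|Du\|^2+\|u\|^2, \tag{G}$$
$$\|u_*\|_\partial^2\lesssim\|Du\|^2+\|u\|^2, \tag{M}$$
$$\|u\|_{H^{1/2}}^2+\int_\Omega|\nabla u|^2\delta\,dx\lesssim\|Du\|^2+\|u\|^2, \tag{H}$$
and the following stronger form of (M):
$$\|u_*\|_\partial^2\lesssim\|u\|\,(\|Du\|+\|u\|). \tag{M$'$}$$
Unless stated otherwise, they refer to all $u\in C^1_B$.

For a Hermitian operator $S$ on $E$ and $X=(X_1,\dots,X_n)\in F^n$, put
$$N_S(X)=\sum_{i,j}\langle SB_iX_j,B_jX_i\rangle,\qquad AX=\sum A_jX_j,\qquad DX=\sum D_jX_j.$$
On a $C^2$ boundary with principal curvatures $\kappa_j$ and principal directions $\mathbf t_j$, put
$$L^S_x(z)=\sum_j\kappa_j(x)\langle SB(\mathbf t_j)z,B(\mathbf t_j)z\rangle.$$
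The Laplace coefficients of [DR] are given by $\langle\mathbb MX,X\rangle=|AX|^2+N_I(X)$, and their Levi form is $L^I$.

### Previous results

Duse and Rosén [DR] assume that $\Omega$ is bounded and $C^2$ and that $\mathbb M\ge0$.

- Their Theorem 1 gives (G) if
$$\ker A(\zeta)\cap\ker B(\bar\zeta)=0\quad\text{for all }\zeta\in\mathbb C^n\setminus\{0\}. \tag{2}$$
- Their Theorem 2 gives (M), and (H) for elliptic pairs, if $L^I_x$ is positive definite on all of $\ker B(\nu(x))$ at every boundary point. Under these hypotheses the term $\|u\|^2$ is not needed.

They ask how far the hypothesis $\mathbb M\geq0$ can be relaxed.

For elliptic complexes on smooth domains, Sweeney gave non-algebraic criteria for coerciveness [Sw1] and for the $1/2$-estimate [Sw2]. He also showed that (2) implies (G) for such complexes. For the Dolbeault complex, (M) is characterized by Hörmander's condition $Z(q)$ [Hö].

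On Lipschitz domains, (M) and $H^{1/2}$ regularity are known for the de Rham complex, even with $L^2$ boundary data [C1, MMT]. Compact embeddings are known for several complexes derived from it [PZ, AH]. I know of no earlier Morrey inequality for general complexes on Lipschitz domains.

### New results

**Theorem A.** *For an elliptic complex the following are equivalent.*

- (a) *The rank of $A(\zeta)$ is constant on $\mathbb C^n\setminus\{0\}$.*
- (b) *On every bounded Lipschitz domain, every $u\in\mathcal X(\Omega)$ has a boundary value in $L^2(\partial\Omega)$, and (M′) and (H) hold on $\mathcal X(\Omega)$.*
- (c) *(M) holds on every smooth bounded convex domain.*
- (d) *(G) holds on every bounded $C^2$ domain.*
- (e) *(G) holds on some bounded $C^2$ domain.*

The main new assertion is (a)⇒(b). It needs no sign of $\mathbb M$ and no curvature condition, and it applies to weak solutions. The exponent $1/2$ is optimal, even for the div–curl system on $C^1$ domains [C2]. The term $\|u\|^2$ must be kept, since harmonic fields may exist. The equivalence with (d) and (e) is an algebraic evaluation of the classical half-line criterion and is close to [Sw1].

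For general pairs, call a Hermitian operator $S$ on $E$ *admissible* if $N_S(X)\ge-C|DX|^2$ for some $C$ and all $X$. The operator $S=0$ is always admissible, and $S=I$ is admissible if $\mathbb M\ge0$. For a unit vector $\nu$ and a real $\xi\perp\nu$, $\xi\ne0$, let
$$\mathcal N(\nu,\xi)=\{v\in H^1(\mathbb R_+;F):\ iD(\xi)v-D(\nu)v'=0,\ \ B(\nu)v(0)=0\}.$$
If $D$ is elliptic, then $D(\nu)$ is injective. So this is a finite-dimensional space of decaying exponential polynomials, each determined by $v(0)$.

**Theorem B.** *Let $(A,B)$ be elliptic and let $\Omega$ be a bounded $C^2$ domain. Suppose that for each $x\in\partial\Omega$ there is an admissible $S$ such that*
$$L_x^S(v(0))>0\quad\text{for all }\xi\text{ and all nonzero }v\in\mathcal N(\nu(x),\xi).$$
*Then (M) and (H) hold.*

The hypotheses of [DR, Theorem 2] imply this condition with $S=I$. Example 2 below shows that the improvement is strict. On convex domains the condition is sharp, and it takes the following explicit form. Let $\mathcal W_x$ denote the shape operator.

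**Theorem C.** *Let $(A,B)$ be elliptic and let $B$ have constant rank on $\mathbb R^n\setminus\{0\}$. Suppose that some positive definite $S$ is admissible, as happens when $\mathbb M\ge0$. Let $\Omega$ be a bounded convex $C^2$ domain. Then (M) fails if and only if there are $x\in\partial\Omega$, $\xi\in\mathbb R^n$ and $z\in F\setminus\{0\}$ with*
$$A(\nu(x)+i\xi)z=0,\qquad B(\eta)z=0\ \text{ for all }\eta\in\operatorname{span}\{\nu(x),\xi\}+\operatorname{im}\mathcal W_x. \tag{3}$$

**Corollary D.** *For pairs as in Theorem C, put $K_B=\bigcap_j\ker B_j$. If $A(\zeta)|_{K_B}$ is injective for all complex $\zeta\ne0$, then (M) holds on every bounded convex $C^2$ domain with positive principal curvatures. Otherwise (M) holds on no bounded $C^2$ domain.*

By comparison, Theorem 2 of [DR] can apply only when $K_B=0$.

Section 5 shows that $\mathbb M\ge0$ cannot simply be deleted from either theorem of [DR]. We do not characterize (M) for an arbitrary pair on an arbitrary fixed domain.

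## 2. Lipschitz domains

The proof of (a)⇒(b) combines a generalized inverse of $A$ supported in a cone with a difference quotient argument in the spirit of Savaré [Sa]. Kernels built from the Nullstellensatz and supported in cones go back to Smith [Sm] for injective symbols; see also [IMOT]. For other uses of the Nullstellensatz under the complex constant rank condition, see [Sc] and the work of Gmeineder and Schiffer cited there.

**Lemma 1.** *Assume (a), and let $\Gamma$ be a nonempty open cone. There is a kernel $Q$ with values in $\mathcal L(G,F)$, homogeneous of degree $1-n$, smooth away from $0$ and supported in $-\Gamma\cup\{0\}$, such that $|\hat Q(\xi)|\lesssim|\xi|^{-1}$ and*
$$A(Q*AU)=AU$$
*for every compactly supported distribution $U$.*

*Proof.* Let $r$ be the rank. If $r=0$, take $Q=0$. Otherwise list the $r\times r$ submatrices $R_sA(\zeta)J_s$ whose determinants $p_s(\zeta)$ are not identically zero. Here $R_s$ selects rows and $J_s$ selects columns. Put $T_s=J_s\operatorname{adj}(R_sAJ_s)R_s$. Then
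$$A(\zeta)T_s(\zeta)A(\zeta)=p_s(\zeta)A(\zeta).$$
Indeed, where $p_s\neq0$ the columns of $AJ_s$ span $\operatorname{im}A$. So $A=AJ_sY$ for some matrix $Y$, and the identity follows by substituting this for the last factor. It extends to all $\zeta$ by continuity.

By (a), the $p_s$ have no common zero except $0$. By the Nullstellensatz there is $k\ge r$ such that every monomial $\zeta^\alpha$ of degree $k$ equals $\sum_s q_{\alpha s}p_s$, with $q_{\alpha s}$ homogeneous of degree $k-r$. Thus $T_\alpha=\sum_sq_{\alpha s}T_s$ is homogeneous of degree $k-1$, and
$$A(\zeta)T_\alpha(\zeta) A(\zeta)=\zeta^\alpha A(\zeta). \tag{4}$$

Choose $\omega\in C^\infty(S^{n-1})$ with integral $1$ and support in $-\Gamma$, and set
$$K_\alpha(x)=\frac{k}{\alpha!}\,\frac{x^\alpha}{|x|^n}\,\omega\Big(\frac x{|x|}\Big).$$
For a test function $\psi$ and a unit vector $\theta$,
$$\psi(0)=\frac{(-1)^k}{(k-1)!}\int_0^\infty t^{k-1}\big((\theta\cdot\nabla)^k\psi\big)(t\theta)\,dt.$$
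Averaging against $\omega$ shows that $\sum_{|\alpha|=k}\partial^\alpha K_\alpha$ is the Dirac mass. By (4), the kernel $Q=\sum_\alpha T_\alpha(\partial)K_\alpha$ satisfies the required identity.

It also has the stated support, smoothness and homogeneity. Hence $\hat Q$ is smooth away from $0$ and homogeneous of degree $-1>-n$, which gives the bound. ∎

**Proposition 2.** *Let $(A,B)$ be an elliptic complex satisfying (a), and let $\Omega=\{x_n>\varphi(x')\}$ with $\varphi$ Lipschitz. If $u\in\mathcal X(\Omega)$ has bounded support, then $u$ has a boundary value, and*
$$\|u_*\|_\partial^2\lesssim\|u\|\,\|Du\|.$$
*The constant depends only on $(A,B)$ and the Lipschitz constant.*

*Proof.* Take $Q$ from Lemma 1 with $\Gamma=\{y_n>\|\nabla\varphi\|_\infty|y'|\}$, so that $\Omega+\Gamma\subset\Omega$. Put
$$U=\tilde u,\qquad f=\widetilde{Au},\qquad g=BU=\widetilde{Bu},\qquad V=U-Q*AU.$$
The multiplier $\hat Q(\xi)A(i\xi)$ is bounded, so $\|V\|_{L^2(\mathbb R^n)}\lesssim\|u\|$. By Lemma 1, $AV=0$ on all of $\mathbb R^n$.

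The distribution $AU-f$ is supported on $\partial\Omega$. Its convolution with $Q$ is supported in $\partial\Omega-(\Gamma\cup\{0\})$, which does not meet $\Omega$. Therefore
$$U=V+Q*f\quad\text{in }\Omega. \tag{5}$$

For $h>0$ let $\Delta_hw=w-w(\cdot+he_n)$. Translations are unitary, $U$ vanishes outside $\Omega$, and $\Omega+he_n\subset\Omega$. So (5) gives, with inner products in $L^2(\mathbb R^n)$,
$$\|\Delta_hU\|^2=2\operatorname{Re}\langle\Delta_hU,U\rangle=2\operatorname{Re}\langle\Delta_hV,U\rangle+2\operatorname{Re}\langle\Delta_h(Q*f),U\rangle.$$
The symbol of $\Delta_h$ is bounded by $h|\xi|$. Hence $\|\Delta_h(Q*f)\|\lesssim h\|f\|$.

For the other term, note that $\hat V(\xi)\in\ker A(\xi)=(\ker B(\xi))^\perp$. Since $B$ has constant real rank, the component of $\hat U(\xi)$ in this subspace has norm at most $C|B(\xi)\hat U(\xi)|/|\xi|$. Thus
$$|\langle\hat V(\xi),\hat U(\xi)\rangle|\lesssim|\xi|^{-1}|\hat V(\xi)|\,|\hat g(\xi)|,$$
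and so $|\langle\Delta_hV,U\rangle|\lesssim h\|V\|\|g\|$. Altogether, $\|\Delta_hU\|^2\lesssim h\|u\|\|Du\|$.

On the strip $\varphi-h<x_n<\varphi$ we have $\Delta_hU=-u(\cdot+he_n)$. Consequently
$$\frac1h\int_{0<x_n-\varphi(x')<h}|u|^2\,dx\lesssim\|u\|\,\|Du\|. \tag{6}$$
The averages $h^{-1}\int_0^hu(x',\varphi(x')+t)\,dt$ are therefore bounded in $L^2(\mathbb R^{n-1})$. Along a sequence $h\to0$ they converge weakly to some $u_*$, which satisfies the asserted bound.

It remains to verify (1). Let $\theta_h=\min\{1,(x_n-\varphi)_+/h\}$. For every test function $\psi$ on $\mathbb R^n$ we have $\theta_h\psi\in H^1_0(\Omega)$. Hence
$$D(\theta_hU)=\theta_h\widetilde{Du}+D(\nabla\theta_h)U.$$
On the strip in (6), $\nabla\theta_h=-h^{-1}\sqrt{1+|\nabla\varphi|^2}\,\nu(x')$, and elsewhere $\nabla\theta_h=0$. When the last term is tested against $\psi$, replacing $\psi(x)$ by $\psi(x',\varphi(x'))$ causes an error $O(h)$, by (6). So that term converges to $-D(\nu)u_*\sigma$, and (1) follows. ∎

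We quote two known facts about a bounded Lipschitz domain $\Omega$.

1. If $k$ is odd, smooth away from $0$ and homogeneous of degree $1-n$, then $\int_\Omega|\nabla k*(b\sigma)|^2\delta\,dx\lesssim\|b\|_\partial^2$ for $b\in L^2(\partial\Omega)$. See [MMT, Chapter 1] and [HMMM].
2. For $w\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega)$, one has $\|w\|_{H^{1/2}}^2\lesssim\int_\Omega|\nabla w|^2\delta\,dx+\|w\|^2$. See [DR, Section 4] and the references there.

The next lemma uses the Cauchy formula as in [DR].

**Lemma 3.** *Let $D$ be elliptic and $\Omega$ a bounded Lipschitz domain. If $u,Du\in L^2(\Omega)$ and $u$ has a boundary value, then the left side of (H) is at most $C(\|u_*\|_\partial^2+\|Du\|^2+\|u\|^2)$. In particular, (M) implies (H).*

*Proof.* The multiplier $(D(i\xi)^*D(i\xi))^{-1}D(i\xi)^*$ is odd, smooth away from $0$ and homogeneous of degree $-1$. Its kernel $k$ is therefore as in fact 1. By (1),
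$$\tilde u=k*\widetilde{Du}-k*(D(\nu)u_*\sigma).$$
By Plancherel, the gradient of the first term has $L^2$ norm at most $C\|Du\|$. Apply fact 1 to the second term, and then fact 2 to $u$. ∎

**Proof of (a)⇒(b).** Multiplication by smooth cutoffs preserves $\mathcal X(\Omega)$, and $\|D(\chi u)\|\lesssim\|Du\|+\|u\|$. Take a finite partition of unity subordinate to boundary charts and the interior. Apply Proposition 2, in rotated coordinates, to each boundary piece. Summing gives (1) and (M′). Lemma 3 then gives (H). ∎

## 3. The half-line problem

**Lemma 4.** *For an elliptic complex, (a) holds if and only if all the spaces $\mathcal N(\nu,\xi)$ vanish.*

*Proof.* Let $r$ be the rank of $A$ at real points. It is also the maximal rank at complex points. Fix $(\nu,\xi)$ and put
$$a(\tau)=A(\xi-\tau\nu),\qquad b(\tau)=B(\xi-\tau\nu),\qquad T=-i\,d/dt.$$
For a polynomial matrix $p$ write $p^*(\tau)=p(\bar\tau)^*$. Then $ab^*=0$. Let
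$$Z=\{w\in L^2(\mathbb R_+;F):b(T)\tilde w=0\text{ on }\mathbb R\}.$$
Since $D(\nu)$ is injective, $\mathcal N(\nu,\xi)=\{v\in Z:a(T)v=0\text{ on }\mathbb R_+\}$.

Write $a=P_1\Sigma P_2$ in Smith normal form. Here $P_1,P_2$ are invertible over $\mathbb C[\tau]$, and $\Sigma$ is diagonal with nonzero entries $s_1,\dots,s_r$.

Assume (a). Then the $s_j$ are constants. If $v\in\mathcal N(\nu,\xi)$, the first $r$ components of $P_2(T)v$ vanish. Extend the other components to Schwartz functions on $\mathbb R$ and apply $P_2^{-1}(T)$. This gives a Schwartz extension $V$ of $v$ with $a(T)V=0$. For real $\tau$, the Fourier transforms of $V$ and $\tilde v$ lie in the orthogonal spaces $\ker a(\tau)$ and $\ker b(\tau)$. Hence $\|v\|^2=\langle V,\tilde v\rangle=0$.

Conversely, suppose the rank drops at $\zeta\ne0$. Then $\zeta$ is not a complex multiple of a real vector. So $\zeta=\xi-\tau_0\nu$ for some $(\nu,\xi)$ as above, with $\operatorname{Im}\tau_0>0$. Some $s_j$ vanishes at $\tau_0$.

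Let $p$ be the $j$th row of $P_2$, and let $z$ be the $j$th column of $P_2(\tau_0)^{-1}$. Then $a(\tau_0)z=0$ and $p(\tau_0)z=1$. Moreover $ab^*=0$ gives $s_jpb^*=0$, and so $bp^*=0$.

Let $v$ be the orthogonal projection of $y=e^{i\tau_0t}z$ onto $Z$. The space $Z^\perp$ is the closure of the restrictions to $\mathbb R_+$ of the functions $b^*(T)\psi$ with $\psi\in C_c^\infty(\mathbb R;E)$. So $a(T)$ annihilates both $Z^\perp$ and $y$. Thus $v\in\mathcal N(\nu,\xi)$.

For scalar $\chi\in C_c^\infty(0,\infty)$ we have $p^*(T)\chi\in Z$, and
$$\langle y,p^*(T)\chi\rangle=\int e^{i\tau_0t}\,\bar\chi\,dt.$$
This is nonzero for suitable $\chi$. Hence $v\ne0$. ∎

Near a point $x_0$ of a $C^2$ boundary we use coordinates in which $x_0=0$, $\nu(x_0)=-e_n$ and $\Omega=\{x_n>\varphi(x')\}$. Thus $\varphi(0)=0$ and $\nabla\varphi(0)=0$.

The next lemma is a Gårding inequality proved by freezing coefficients. Its last statement is the classical Lopatinskii–Shapiro estimate. No rank condition on $B$ is needed.

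**Lemma 5.** *Let $D$ be elliptic and $\Omega$ a bounded $C^2$ domain. Let $L$ be a continuous field of Hermitian forms on $\partial\Omega$. Suppose that $L_{x_0}(v(0))>0$ for all $\xi$ and all nonzero $v\in\mathcal N(\nu(x_0),\xi)$. Then there are $c,C>0$ such that*
$$c\|u\|_\partial^2\le\int_{\partial\Omega}L(u)\,d\sigma+C(\|Du\|^2+\|u\|^2)$$
*for all $u\in C^1_B$ supported sufficiently near $x_0$. If all the spaces $\mathcal N(\nu(x_0),\xi)$ vanish, then (G) holds for such $u$.*

*Proof.* Write $D_\xi v=iD(\xi)v+D_nv'$, and first let $|\xi|=1$. Apply ellipticity and Plancherel to the zero extension of $v-e^{-t}v(0)$. This gives
$$\|v\|_{H^1(\mathbb R_+)}\lesssim\|D_\xi v\|+|v(0)|. \tag{7}$$
We claim that, uniformly for $|\xi|=1$,
$$c\big(|v(0)|^2+\|v\|_{H^1}^2\big)\le L_{x_0}(v(0))+C\big(\|D_\xi v\|^2+|B_nv(0)|^2\big).$$
If not, there are $\xi_k\to\xi$ and $v_k$ with $|v_k(0)|^2+\|v_k\|^2_{H^1}=1$ such that
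$$D_{\xi_k}v_k\to0,\qquad B_nv_k(0)\to0,\qquad\limsup L_{x_0}(v_k(0))\le0.$$
A subsequence converges weakly to some $v\in\mathcal N(-e_n,\xi)$, and $v_k(0)\to v(0)$. By (7), $v(0)\ne0$. This contradicts the hypothesis and proves the claim.

For arbitrary $\xi\in\mathbb R^{n-1}$ put $\lambda=\max\{1,|\xi|\}$. Then
$$c\big(|v(0)|^2+\lambda\|v\|^2+\lambda^{-1}\|v'\|^2\big)\le L_{x_0}(v(0))+C|B_nv(0)|^2+C\lambda^{-1}\big(\|D_\xi v\|^2+\|v\|^2\big). \tag{8}$$
For $|\xi|\ge1$ this follows from the claim by scaling. For $|\xi|\le1$ it follows from $|v'|\lesssim|D_\xi v|+|v|$.

Let $u$ be supported within distance $\rho$ of $x_0$. Put $w(x',t)=u(x',\varphi(x')+t)$ and $\gamma=(\nabla\varphi,0)$. Then
$$Dw=(Du)(x',\varphi+t)+D(\gamma)\partial_tw,\qquad B_nw_0=B(\gamma)w_0,$$
where $w_0=w(\cdot,0)$. We may cut $\gamma$ off outside $|x'|\le\rho$ so that $|\gamma|\lesssim\rho$ and $|\nabla\gamma|\lesssim1$ everywhere. By interpolation and duality, multiplication by $\gamma$ has norm $O(\rho^{1/2})$ on $H^{\pm1/2}(\mathbb R^{n-1})$.

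Apply (8) to the Fourier transform of $w$ in $x'$ and integrate in $\xi$. With $Y=\|w_0\|^2+\|\partial_tw\|^2_{L^2_tH^{-1/2}}$, we obtain
$$cY\le\int L_{x_0}(w_0)\,dx'+C\big(\|Du\|^2+\|u\|^2\big)+C\rho Y.$$
Replacing $L_{x_0}\,dx'$ by $L\,d\sigma$ costs $o(1)\|w_0\|^2$ as $\rho\to0$. For small $\rho$ both errors are absorbed. This proves the first statement.

For the second, take $L=0$ and multiply (8) by $\lambda$ before integrating. The same argument applies with $Y=\|w_0\|_{H^{1/2}}^2+\|w\|_{H^1}^2$. ∎

When $B$ has constant real rank, let $\Pi(x')$ be the orthogonal projection onto $\ker B(\nu(x'))$. It is a $C^1$ function of $x'$, and
$$|(1-\Pi(x'))z|\lesssim|B(\nu(x'))z|. \tag{9}$$

**Lemma 6.** *Let $D$ be elliptic, let $B$ have constant real rank, and suppose $\mathcal N(\nu,\xi)\ne0$. Then (M′) and (G) fail on every bounded $C^2$ domain. If the boundary contains a flat piece with outer normal $\nu$, then (M) fails too.*

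*Proof.* Work at a boundary point with outer normal $\nu$, for example a point that maximizes $x\cdot\nu$. Let $0\neq v\in\mathcal N(\nu,\xi)$ and $t=x_n-\varphi(x')$. With cutoffs $\chi,\theta$ equal to $1$ near $0$, put
$$u=\chi(x'/\rho)\,\theta(t)\,e^{i\lambda\xi\cdot x'}\big[v(\lambda t)+e^{-\lambda t}(\Pi(x')-1)v(0)\big].$$
Then $u\in C^1_B$. On its support, $|\nabla\varphi|+|(\Pi-1)v(0)|\lesssim\rho$. Therefore
$$|Du|\lesssim(1+\rho^{-1}+\lambda\rho)e^{-c\lambda t}.$$
Take $\rho=\lambda^{-1/2}$ and let $\lambda\to\infty$. Then
$$\|u\|_\partial^2\approx\rho^{n-1},\qquad\|u\|^2\lesssim\lambda^{-1}\rho^{n-1},\qquad\|Du\|^2\lesssim\rho^{n-1}.$$
So (M′) fails. Since $\|u\|_\partial^2\lesssim\|u\|\|u\|_{H^1}$, (G) fails as well.

On a flat piece keep $\rho$ fixed. The term $\lambda\rho$ is then absent. So $\|Du\|^2+\|u\|^2\lesssim\lambda^{-1}$, while $\|u\|_\partial\approx1$. ∎

**End of the proof of Theorem A.** We have shown (a)⇒(b). The implications (b)⇒(c) and (d)⇒(e) are trivial. Lemmas 4 and 5, interior ellipticity and a partition of unity give (a)⇒(d).

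If (a) fails, Lemmas 4 and 6 show that (e) fails. They also show that (c) fails, because there are smooth bounded convex domains having a flat piece with any prescribed normal. ∎

## 4. The Levi form

**Proof of Theorem B.** For $u\in C^1_B$ and any Hermitian $S$,
$$\int_{\partial\Omega}L^S(u)\,d\sigma=\int_\Omega\big(\langle SBu,Bu\rangle-N_S(\nabla u)\big)\,dx. \tag{10}$$
For $S=B_0^*B_0$, this is the Weitzenböck identity [DR, Theorem 3 and Proposition 2] for the pair $(0,B_0B)$. The general case follows by linearity in $S$.

If $S$ is admissible, the right side of (10) is at most $C\|Du\|^2$. Given $x_0\in\partial\Omega$, apply Lemma 5 with $L=L^S$, where $S$ is the operator provided at $x_0$. This gives (M) for $u$ supported near $x_0$. A partition of unity gives (M) in general, and Lemma 3 gives (H). ∎

To make the condition explicit, we show that admissibility strongly restricts the half-line solutions.

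**Lemma 7.** *Let $(A,B)$ and $S$ be as in Theorem C, and let $v\in\mathcal N(\nu,\xi)$. Then $B(\nu)v\equiv0$ and $B(\xi)v\equiv0$. If $\eta\in\mathbb R^n$ and $B(\eta)v(0)=0$, then $B(\eta)v\equiv0$.*

*Proof.* Take $\nu=-e_n$ and put
$$X=(i\xi_1v,\dots,i\xi_{n-1}v,v'),\qquad p=iB(\xi)v,\qquad q=B_nv.$$
Then $DX=0$, and in particular $p=-q'$. Expanding the definition of $N_S$ gives
$$0\le N_S(X)=\langle Sp,p\rangle+\langle Sq',q'\rangle-2\operatorname{Re}\langle Sp',q\rangle=\langle Sq,q\rangle''.$$
So $\langle Sq,q\rangle$ is nonnegative and convex, and it vanishes at $0$ and at infinity. Hence $q\equiv0$, $p\equiv0$, and
$$N_S(X)\equiv0. \tag{11}$$

Thus $X(t)$ is a null vector of the nonnegative form $N_S+C|D\,\cdot|^2$. By Cauchy–Schwarz it lies in the kernel of that form. As $DX=0$, this means that $\sum_jB_j^*SB_iX_j=0$ for every $i$. Multiplying by $\eta_i$ and summing, we get for $w=B(\eta)v$
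$$B_n^*Sw'=-iB(\xi)^*Sw. \tag{12}$$

Let $P(s)$ be the orthogonal projection onto $\ker B(e_n+s\eta)$. By constant rank it is smooth near $s=0$. Differentiating $B(e_n+s\eta)P(s)=0$ shows that $B(\eta)$ maps $\ker B_n$ into $\operatorname{im}B_n$.

So $w$ and $w'$ take values in $\operatorname{im}B_n$. On that space $B_n^*S$ is injective, because $S>0$. Now (12) gives $|w'|\lesssim|w|$, and $w(0)=0$ forces $w\equiv0$. ∎

**Proof of Theorem C.** Suppose (M) fails. By Theorem B there are $x$, $\xi_0$ and a nonzero $v\in\mathcal N(\nu(x),\xi_0)$ with $L_x^S(v(0))\le0$. Since $\kappa_j\ge0$ and $S>0$, we have $B(\eta)v(0)=0$ for $\eta\in\operatorname{im}\mathcal W_x$. By Lemma 7,
$$B(\eta)v\equiv0\quad\text{for all }\eta\in\operatorname{span}\{\nu,\xi_0\}+\operatorname{im}\mathcal W_x.$$

Choose an exponential $e^{i\tau t}$ occurring in $v$, and let $z\ne0$ be the leading coefficient of its polynomial factor. Then $\operatorname{Im}\tau>0$, $A(\xi_0-\tau\nu)z=0$, and $B(\eta)z=0$ for the same $\eta$. Multiplying $\xi_0-\tau\nu$ by $i/\operatorname{Im}\tau$ gives (3), with $\xi=(\xi_0-(\operatorname{Re}\tau)\nu)/\operatorname{Im}\tau$.

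Conversely, suppose (3) holds at $x=0$ with $|z|=1$. We use test functions concentrated at the parabolic scale, as in [Hö]. Put $\zeta=\nu(0)+i\xi$, so that $D(\zeta)z=0$. Let $H=\nabla^2\varphi(0)\geq0$; its image is $\operatorname{im}\mathcal W_0$. We have
$$\nu(x')=-e_n+(Hx',0)+o(|x'|).$$
So (3) and (9) give $\Pi(x')z=z+o(|x'|)$.

Let $\chi$ be a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. Let $\theta$ be a fixed cutoff equal to $1$ near $0$. For $R\ge1$ and large $\lambda$ define
$$u=\chi(\lambda^{1/2}x'/R)\,\theta(x_n)\,e^{\lambda\zeta\cdot x}\,\Pi(x')z\in C^1_B.$$
For fixed $R$ and $\lambda\to\infty$,
$$|Du|\le\lambda^{1/2}\big(C/R+o(1)\big)e^{-\lambda x_n},$$
with $C$ independent of $R$. Also $2\lambda\varphi(\lambda^{-1/2}y)\to Hy\cdot y$ locally uniformly. With $m(R)=\int_{|y|<R}e^{-Hy\cdot y}\,dy$, it follows that
$$\liminf_{\lambda\to\infty}\lambda^{\frac{n-1}2}\|u\|_\partial^2\ge m(R),\qquad
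\limsup_{\lambda\to\infty}\lambda^{\frac{n-1}2}\big(\|Du\|^2+\|u\|^2\big)\le \frac{C}{R^2}\,m(2R).$$
Since $H\ge0$, we have $m(2R)\le2^{n-1}m(R)$. Letting $R\to\infty$ shows that (M) fails. ∎

**Proof of Corollary D.** If all principal curvatures are positive, (3) forces $z\in K_B$. This gives the first statement.

Suppose instead that $A(\zeta)z=0$ with $\zeta\ne0$ and $0\ne z\in K_B$. On any bounded domain, the functions $e^{k\zeta\cdot x}z$, $k\in\mathbb N$, span an infinite-dimensional subspace of $C^1_B\cap\ker D$. By Lemma 3, (M) would give $\|u\|_{H^{1/2}}\lesssim\|u\|$ on this subspace. That contradicts the compactness of the embedding $H^{1/2}(\Omega)\subset L^2(\Omega)$. ∎

## 5. Examples

**Example 1: an application of Theorem A.** Let $F$ be the space of trace-free $3\times3$ matrices, and consider row-wise $\operatorname{div}$ and $\operatorname{sym}\operatorname{curl}$. For complex $\zeta\ne0$, the map $u\mapsto u\zeta$ has rank $3$ on $F$.

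Up to sign, the transposed symbol of $\operatorname{sym}\operatorname{curl}$ is the row-wise cross product $s\mapsto s\times\zeta$ on symmetric matrices. Its kernel is $\mathbb C\,\zeta\otimes\zeta$, so its rank is $5$. Since $(s\times\zeta)\zeta=0$ and $3+5=\dim F$, the two operators form an elliptic complex satisfying (a), in either order.

So for either natural boundary condition, $\mathcal X(\Omega)$ embeds in $H^{1/2}(\Omega)$ on every bounded Lipschitz domain, and its elements have $L^2$ boundary values. This sharpens the corresponding compact embeddings in [PZ, AH].

**Example 2: Theorem B goes beyond [DR] even when $\mathbb M\ge0$.** On $\mathbb C^m$ let $\mathcal F^k=\bigoplus_{r\ge p}\Lambda^{r,k-r}$ be the Hodge filtration. Take $k=p+q$ with $q\ge1$, and let
$$(E,F,G)=(\mathcal F^{k-1},\mathcal F^k,\mathcal F^{k+1}),\qquad A=d,\qquad B(\eta)=\pi\iota_\eta,$$
where $\pi$ is the orthogonal projection onto $E$. Contraction with a $(0,1)$-vector on which $\xi$ equals $1$ shows that this is an elliptic complex. We claim that (M) and (H) hold on every bounded strictly pseudoconvex $C^2$ domain.

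Let $X_j^0$ be the $(p,q)$-part of $X_j$. Let $\varepsilon_a$ be an orthonormal basis of $\Lambda^{1,0}$, let $\iota_a=(\varepsilon_a\wedge)^*$, and put $Y_a=\sum_j\langle e_j,\varepsilon_a\rangle X_j^0$. Then $\sum|Y_a|^2\le\sum|X_j^0|^2$. The full de Rham complex has $\mathbb M=I$. Subtracting the contribution of $1-\pi$ gives
$$\langle\mathbb MX,X\rangle=|X|^2-\sum_{a,b}\langle\iota_aY_b,\iota_bY_a\rangle
=|X|^2-\sum_a|Y_a|^2+\Big|\sum_a\varepsilon_a\wedge Y_a\Big|^2\ge\sum_j|X_j-X_j^0|^2.$$
So $\mathbb M\geq 0$, and by (11) every $v\in\mathcal N(\nu,\xi)$ has pure type $(p,q)$. On such forms $B$ agrees with its Dolbeault counterpart. Hence $L^I(v(0))$ is the classical Levi form (see [DR, Example 4.1]), which is positive for $v\neq0$. Theorem B proves the claim.

The Levi condition of [DR] can fail here. Take $m=2$, $p=q=1$, $z_j=x_j+iy_j$, and the strictly pseudoconvex set
$$x_2+x_2^2+\tfrac12|z_1|^2-\tfrac12y_2^2+|z|^4<0.$$
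At the origin $\nu=dx_2$, and the principal curvatures in the directions $x_1,y_1,y_2$ are $1,1,-1$. The form $w=dz_1\wedge dy_2$ lies in $\ker B(\nu)$, but $L^I(w)=\frac12+\frac12-2<0$.

**Example 3: $\mathbb M\ge0$ cannot be deleted from [DR, Theorem 2], even for complexes.** On $1$-forms in $\mathbb R^4=\mathbb C^2$, take the elliptic complex $A=d^+$, $B=\operatorname{div}$. On the unit sphere, $L^I(w)=|w|^2$ for $w\in\ker B(\nu)$. Put
$$u_k=z_1^k\,(z_1\,d\bar z_2-\bar z_2\,dz_1).$$
This form is divergence free and has no radial component. Moreover $du_k=(k+2)z_1^k\,dz_1\wedge d\bar z_2$ is anti-self-dual. So on the unit ball $u_k\in C^1_B$ and $Du_k=0$.

By homogeneity, $\|u_k\|_\partial^2=(2k+6)\|u_k\|^2$. Hence (M) and (G) fail. This also corrects the Donaldson–Sullivan example in [DR, Section 3], where this complex is stated to be coercive.

**Example 4: for general pairs, $\mathbb M\ge0$ cannot be deleted from [DR, Theorem 1].** In $\mathbb R^2$ let $\ell_k=\partial_2-ik\partial_1$ for $k=1,2$, and put
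$$Au=(\ell_1u_1,\ell_2u_2),\qquad Bu=\ell_1u_1+\ell_2u_2.$$
At a complex $\zeta\ne0$ at most one $\ell_k(\zeta)$ vanishes, and then $\ell_k(\bar\zeta)\ne0$. So (2) holds. Also $B$ has constant rank $1$. However, $(e^{-t},-e^{-2t})\in\mathcal N(-e_2,e_1)$. By Lemma 6, (G) fails on every bounded $C^2$ domain.
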